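\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Cosh}{\mathrm{Cosh}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Catperf}{\mathrm{Cat}^{\mathrm{perf}}}
\newcommand{\PrL}{\mathrm{Pr}^L}
\newcommand{\Prd}{\mathrm{Pr}^L_{\mathrm{dual}}}
\newcommand{\patch}{\mathrm{patch}}
\newcommand{\Fc}{F^{\mathrm{cont}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
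\newcommand{\SC}{\mathrm{SC}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\LCH}{\mathrm{LCH}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Algebraic $K$-theory of stably compact spaces via bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 19D99, Secondary: 54B40, 54F05, 18F20}
\keywords{Localizing invariants, compact ordered spaces, patch topology, sheaf cohomology.}

\begin{abstract}
We give a short proof of Lehner's theorem, which identifies finitary localizing invariants of sheaves on a stably locally compact space with compactly supported cohomology of the patch topology. The proof rests on open-closed decompositions, inverse limits and repeated bisection of an interval, and it does not assume the Hausdorff case.
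\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Efimov \cite{Efi24} has shown that algebraic $K$-theory, like every localizing invariant $F$ of small stable $\infty$-categories, has a canonical extension $\Fc$ to dualizable $\infty$-categories. Sheaves on locally compact Hausdorff spaces are a basic source of examples, and he computed their invariants. For constant coefficients his result reads as follows.

\begin{theorem}[\cite{Efi24}, Theorem 0.2] \label{efimov}
For $X$ locally compact Hausdorff, $\cC$ dualizable and $F$ a finitary localizing invariant, $\Fc(\Sh(X,\cC))$ is the compactly supported cohomology $H_{cs}(X;\Fc(\cC))$.
\end{theorem}

Lehner \cite{Leh26} extended this formula to a class of spaces which also contains all spectral spaces. For open sets $U,V$ of a space, write $U\ll V$ if every open cover of $V$ has a finite subfamily covering $U$.

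\begin{definition} \label{slc}
A sober space $X$ is \emph{stably locally compact} if each open $V$ is the union of the opens $U\ll V$, and $U\ll V_1\cap V_2$ whenever $U\ll V_1$ and $U\ll V_2$. It is \emph{stably compact} if it is also compact. A continuous map is \emph{perfect} if taking preimages preserves $\ll$, and a \emph{partial perfect map} is a perfect map defined on an open subset. The space $X^{\patch}$ has the same points as $X$. Its topology is generated by the opens of $X$ and the complements of compact saturated sets, where \emph{saturated} means being an intersection of opens.
\end{definition}

The purpose of this article is to give a short proof of his theorem.

\begin{theorem}[Lehner \cite{Leh26}; see Theorem \ref{main}] \label{intromain}
Let $\cC$ and $\cE$ be dualizable stable $\infty$-categories and $F:\Catperf\to\cE$ a finitary localizing invariant. For stably locally compact $X$ there is an equivalence
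\[ \Fc(\Sh(X,\cC))\simeq H_{cs}(X^{\patch};\Fc(\cC)), \]
natural in partial perfect maps.
\end{theorem}

We use neither Theorem \ref{efimov} nor any result of \cite{Leh26}. We also recover, without Verdier duality, Lehner's corollary that sheaves and cosheaves on $X$ have the same invariants (Corollary \ref{cosheaves}).

\subsection{Motivation}

The proof in \cite{Leh26} has two main parts. The first establishes a Mayer--Vietoris square for \emph{any} two patch-closed subsets of a stably compact space $X$. This is easy when one of the subsets is closed in $X$. The general case is reached through de Groot and Verdier duality, an argument with cartesian cubes, and a comparison of sites. The second part turns these squares into a sheaf on $X^{\patch}$ and shows that it is constant. It uses the equivalence of sheaves with $\mathcal K$-sheaves, the relation between covering dimension and homotopy dimension, and the shape of Hilbert cubes.

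We show that the easy Mayer--Vietoris squares suffice, and that none of these tools is needed. A stably compact space is the same as a compact ordered space, and its closed sets are the patch-closed upper sets. So if we cut $X$ along a level set of a monotone patch-continuous function $f$,
\[ X=\{f\le t\}\cup\{f\ge t\}, \]
then the second piece is closed. Cuts of this kind are enough to separate points.

\subsection{The proof strategy}

Let $\SC$ be the category of stably compact spaces and perfect maps.

\begin{definition} \label{theory}
Let $\cE$ be a presentable stable $\infty$-category. A functor $T:\SC^{\op}\to\cE$ is a \emph{theory} if it has the following properties.
\begin{enumerate}
\item $T(\emptyset)=0$.
\item \emph{Closed descent:} If $X=K\cup Z$, with $K$ patch-closed and $Z$ closed in $X$, then the following square is a pullback.
\[\begin{tikzcd}
T(X)\ar[r]\ar[d] & T(Z)\ar[d]\\
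T(K)\ar[r] & T(K\cap Z)
\end{tikzcd}\]
\item \emph{Cofiltered descent:} For every inverse system $(X_i)$ in $\SC$ over a directed set, the map $\colim_i T(X_i)\to T(\lim_i X_i)$ is an equivalence.
\end{enumerate}
\end{definition}

\begin{theorem}[See Theorem \ref{meta}] \label{intrometa}
Every theory $T$ with values in a dualizable $\infty$-category is equivalent to $X\mapsto\Gamma(X^{\patch};T(\pt))$.
\end{theorem}

The point is that a theory which vanishes on $\pt$ vanishes everywhere. Suppose that $T$ takes values in spectra and vanishes on the level sets of $f:X\to[0,1]$. Then each cut splits $T(X)$ as a direct sum, so a nonzero class survives on one of the two halves. After repeated bisection it survives on a level set, which is impossible. Induction now gives vanishing on subspaces of $[0,1]^n$, and every stably compact space is an inverse limit of these. We apply this to the cofibers of two natural maps
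\[ T(X)\longrightarrow T(X^{\patch})\longleftarrow\Gamma(X^{\patch};T(\pt)). \]
Sections \ref{sec:sc} and \ref{sec:descent} check that the relevant functors are theories, Section \ref{sec:bisection} carries out the argument, and Section \ref{sec:main} removes the compactness assumption.

\begin{remark}
Theorem \ref{intrometa} is modelled on Clausen's theorem for compact Hausdorff spaces \cite[Theorem 3.6.11]{KNP}, whose proof also uses finite-dimensional approximation, and on Lehner's extension \cite[Theorem 5.2]{Leh26}. The latter assumes descent for all pairs of patch-closed sets, but allows unstable targets, which we do not treat. Closed and cofiltered descent for localizing invariants and the reduction to compact spaces already appear in \cite{Leh26}; we include proofs.

Bisection combined with induction on dimension is the classical argument behind the Jordan--Brouwer theorem \cite[Proposition 2B.1]{Hat02}. Related uniqueness theorems for cohomology theories are due to Lawson \cite{Law73} and Spanier \cite{Spa87}. Our contribution is the observation that this argument can be run with monotone functions, and then needs only closed descent.
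\end{remark}

\section{Preliminaries}

\subsection{Dualizable $\infty$-categories and localizing invariants}

A presentable stable $\infty$-category is \emph{dualizable} iff it is a retract in $\PrL$ of a compactly generated stable one \cite[Proposition D.7.3.1]{SAG}. A left adjoint is \emph{strongly continuous} if its right adjoint preserves colimits. Dualizable $\infty$-categories and strongly continuous functors form the $\infty$-category $\Prd$. A sequence $\mathcal A\to\mathcal B\to\cC$ in it is \emph{exact} if the first functor is fully faithful and the second is the Verdier quotient. A \emph{finitary localizing invariant} is a functor to a presentable stable $\infty$-category which preserves $0$ and filtered colimits and sends exact sequences to fiber sequences.

\begin{theorem}[\cite{Efi24}] \label{extension}
The $\infty$-category $\Prd$ has all colimits, and they are computed in $\PrL$. Every finitary localizing invariant $F$ on $\Catperf$ extends uniquely along $\mathrm{Ind}$ to a finitary localizing invariant $\Fc$ on $\Prd$.
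\end{theorem}

\begin{lemma} \label{detect}
If $E$ is a nonzero object of a dualizable $\infty$-category $\cE$, then $\varphi(E)\neq0$ for some colimit-preserving functor $\varphi:\cE\to\Sp$.
\end{lemma}

\begin{proof}
Let $s:\cE\to\cE'$ exhibit $\cE$ as a retract of a compactly generated stable $\infty$-category. Then $s(E)\ne0$, so we can take $\varphi=\mathrm{map}(c,s(-))$ for a suitable compact object $c$.
\end{proof}

\subsection{Sheaves}

For a space $X$ we write $\cO(X)$ for its frame of opens, and $\Sh(X,\cC)=\Sh(X,\An)\otimes\cC$ for sheaves with values in a presentable stable $\cC$. Sheaves are not hypercompleted. The constant sheaf with value $E$ is $E_X$, and $\Gamma(X;E)$ denotes its global sections. We need two standard facts.

\begin{proposition}[\cite{HTT}, Section 7.3.2; \cite{HA}, Appendix A.8] \label{openclosed}
Let $j:U\to X$ be an open inclusion with closed complement $i:Z\to X$. The functors $j_!$ and $i_*$ are fully faithful, with images $\ker i^*$ and $\ker j^*$, and there is a fiber sequence $j_!j^*\to\mathrm{id}\to i_*i^*$.
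\end{proposition}

In particular $j_!$ and $i^*$ are strongly continuous. If $\Sh(X,\cC)$ is dualizable, then so are its retracts $\Sh(U,\cC)$ and $\Sh(Z,\cC)$, and
\begin{equation} \label{exact}
\Sh(U,\cC)\xrightarrow{j_!}\Sh(X,\cC)\xrightarrow{i^*}\Sh(Z,\cC)
\end{equation}
is exact in $\Prd$. For a continuous map $g:X'\to X$, the functor $g^*$ takes sheaves vanishing on $Z$ to sheaves vanishing on $g^{-1}Z$. It therefore maps \eqref{exact} to the sequence for $g^{-1}U\subset X'$, by pullback in each term.

\begin{proposition}[\cite{HTT}, Section 6.4.5 and Theorem 6.3.3.1] \label{topoi}
Geometric morphisms from an $\infty$-topos $\mathcal Y$ to $\Sh(X,\An)$ correspond to frame homomorphisms from $\cO(X)$ to the frame of subobjects of $1\in\mathcal Y$. A cofiltered limit of $\infty$-topoi is the limit of the underlying $\infty$-categories along direct images, or equivalently their colimit in $\PrL$ along inverse images.
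\end{proposition}

\section{Stable compactness} \label{sec:sc}

\subsection{Compact ordered spaces}

A \emph{compact ordered space} is a compact Hausdorff space with a partial order whose graph is closed. We quote two classical theorems.

\begin{theorem}[\cite{GHK03}, Sections VI-6 and VI-7; \cite{GL13}, Chapter 9] \label{pospace}
Order a stably compact space $X$ by $x\le y$ iff $y\in\overline{\{x\}}$. Then $X\mapsto(X^{\patch},\le)$ identifies $\SC$ with the category of compact ordered spaces and continuous monotone maps. The opens of $X$ are the patch-open lower sets.
\end{theorem}

The words \emph{open} and \emph{closed}, without the prefix, always refer to the topology of $X$. Compact Hausdorff spaces form the full subcategory $\CH\subset\SC$ of objects with trivial order. We write $I\in\SC$ for the compact ordered space $[0,1]$ with its usual order.

\begin{theorem}[Nachbin \cite{Nac65}, Chapter I, Theorems 1 and 4] \label{nachbin}
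Let $A$ be a patch-closed lower set and $B$ a patch-closed upper set in $X\in\SC$. If they are disjoint, then some perfect map $X\to I$ is $0$ on $A$ and $1$ on $B$.
\end{theorem}

\begin{observation} \label{basic}
Let $X$ be stably compact.
\begin{enumerate}
\item If $A$ is patch-closed, then so are the upper set $\up A$ and the lower set $\dn A$ that it generates. Indeed, they are projections of compact subsets of the graph of $\le$.
\item A patch-closed subset $K$ is a compact ordered space. Its stably compact topology is the subspace topology from $X$, since an open $W$ of $K$ is the trace of $X\setminus\up(K\setminus W)$.
\item Every open $U$ is a union of opens whose patch closures lie in $U$. For $x\in U$, separate $\dn x$ from $X\setminus U$ by a map $f$ as in Theorem \ref{nachbin}, and take $\{f<1/2\}$.
\end{enumerate}
\end{observation}

\subsection{Inverse limits}

By Theorem \ref{pospace}, an inverse limit $X=\lim_iX_i$ in $\SC$ is the limit of the patch spaces with the componentwise order. All inverse systems are indexed by directed sets, with maps $p_i:X\to X_i$ and $p_{ji}:X_j\to X_i$ for $j\geq i$.

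\begin{lemma} \label{cubes}
Every stably compact space is an inverse limit of patch-closed subsets of finite-dimensional cubes $I^n$.
\end{lemma}

\begin{proof}
Let $S$ be the set of perfect maps $X\to I$. If $x\not\le y$, then $\dn y$ and $\up x$ are disjoint, so $f(x)>f(y)$ for some $f\in S$. Hence $X\to I^S$ is an isomorphism onto a patch-closed subset. Such a subset is the limit of its images in the cubes $I^N$, for $N\subset S$ finite.
\end{proof}

\begin{lemma} \label{frames}
If $X=\lim_iX_i$ in $\SC$, then $\cO(X)$ is the colimit of the frames $\cO(X_i)$.
\end{lemma}

\begin{proof}
Let $L$ be the colimit, with maps $\iota_i:\cO(X_i)\to L$, and let $\phi:L\to\cO(X)$ be the canonical map.

To see that $\phi$ is surjective, let $U\subset X$ be open and $x\in U$. The patch-closed sets $p_i^{-1}(\dn p_i(x))$ decrease to $\dn x\subset U$, so one of them lies in $U$. For that $i$, the open set $V=X_i\setminus\up p_i(X\setminus U)$ satisfies $x\in p_i^{-1}V\subset U$.

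The elements $\iota_iU$ generate $L$ and are closed under finite meets and joins, so every element of $L$ is a directed join of them. For injectivity it thus suffices to show that $p_i^{-1}U\subset\phi(b)$ implies $\iota_iU\le b$. Let $W\subset X_i$ be open with patch closure $A\subset U$. Since $p_i^{-1}A$ is patch-compact, it lies in some $p_j^{-1}V$ with $\iota_jV\le b$. The compact Hausdorff spaces $p_{ki}^{-1}A\setminus p_{kj}^{-1}V$, for $k\ge i,j$, have empty inverse limit, so one of them is empty. Hence $\iota_iW\le\iota_jV\le b$. By Observation \ref{basic}(3), the join over all such $W$ gives $\iota_iU\le b$.
\end{proof}

\subsection{Sheaves on stably compact spaces}

The next result is what makes $\Fc(\Sh(-,\cC))$ a functor on $\SC$. For completeness we recall Aoki's argument.

\begin{proposition}[\cite{Aok25}, Theorem 4.29] \label{aoki}
For dualizable $\cC$, pullback of sheaves defines a functor $\Sh(-,\cC):\SC^{\op}\to\Prd$.
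\end{proposition}

\begin{proof}
It suffices to treat $\Sp$ and then tensor with $\cC$. Let $J_X$ be the frame of ideals of $\cO(X)$. Sheaves on $J_X$ are presheaves on $\cO(X)$ with descent for finite covers, so $\Sh(J_X,\Sp)$ is compactly generated by the opens of $X$. By stable compactness, $V\mapsto\{U\ll V\}$ is a frame homomorphism $\cO(X)\to J_X$. It is a section and a left adjoint of the union homomorphism. So it induces a fully faithful, strongly continuous functor $h_X:\Sh(X,\Sp)\to\Sh(J_X,\Sp)$, and $\Sh(X,\Sp)$ is dualizable.

If $f:X\to Y$ is perfect, then $h_Xf^*\simeq gh_Y$, where $g$ is induced by $f^{-1}$ on ideals. The functor $g$ preserves the compact generators, so it is strongly continuous. Hence $f_*\simeq(gh_Y)^Rh_X$ preserves colimits, where $R$ denotes the right adjoint.
\end{proof}

\begin{corollary} \label{colimit}
If $X=\lim_iX_i$ in $\SC$ and $\cC$ is dualizable, then $\Sh(X,\cC)\simeq\colim_i\Sh(X_i,\cC)$, both in $\PrL$ and in $\Prd$.
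\end{corollary}

\begin{proof}
By Lemma \ref{frames} and Proposition \ref{topoi}, $\Sh(X,\An)$ is the limit of the $\infty$-topoi $\Sh(X_i,\An)$, hence their colimit in $\PrL$. Tensor with $\cC$, and apply Proposition \ref{aoki} and Theorem \ref{extension}.
\end{proof}

\section{Descent for localizing invariants and for cohomology} \label{sec:descent}

\begin{proposition} \label{Ftheory}
For dualizable $\cC$ and any finitary localizing invariant $F$, the functor $X\mapsto\Fc(\Sh(X,\cC))$ is a theory.
\end{proposition}

\begin{proof}
It vanishes on $\emptyset$, and cofiltered descent follows from Corollary \ref{colimit}. Let $X=K\cup Z$ as in Definition \ref{theory}. The open subspaces $X\setminus Z$ of $X$ and $K\setminus Z$ of $K$ are the same space $U$, by Observation \ref{basic}(2). By \eqref{exact} and its naturality, the map between the horizontal fibers of the descent square is the identity of $\Fc(\Sh(U,\cC))$. So the square is a pullback.
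\end{proof}

The next statement consists of the familiar Mayer--Vietoris and continuity properties of sheaf cohomology; compare \cite[Section 3.6]{KNP}.

\begin{proposition} \label{Htheory}
For an object $E$ of a dualizable $\infty$-category $\cE$, the functor $X\mapsto\Gamma(X^{\patch};E)$ is a theory.
\end{proposition}

\begin{proof}
Forgetting the order preserves inverse limits and the decompositions in Definition \ref{theory}. So we may assume that all spaces are compact Hausdorff. The value on $\emptyset$ is $0$.

Let $X=K\cup Z$, with inclusions $j:U=X\setminus Z\to X$ and $k:K\to X$. The map between the horizontal fibers of the descent square is obtained by taking global sections of the unit $j_!E_U\to k_*k^*j_!E_U$. This unit is an equivalence by Proposition \ref{openclosed}, because $j_!E_U$ vanishes on the open set $X\setminus K\subset Z$.

Let $X=\lim_iX_i$. By Corollary \ref{colimit}, a sheaf $\cF$ on $X$ is the same as a family $\cF_i=p_{i*}\cF$ compatible with direct images. Direct images preserve colimits by Proposition \ref{aoki}, so the sheaves $\cG_i=\colim_{j\ge i}p_{ji*}E_{X_j}$ form such a family $\cG$. Since the pairs $(j,j)$ are cofinal among the pairs $i\le j$, we have
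\[ \Map(\cG,\cF)\simeq\lim_{i\le j}\Map(p_{ji*}E_{X_j},\cF_i)\simeq\lim_j\Map(E_{X_j},\cF_j)\simeq\Map(E,\cF(X)). \]
Thus the canonical map $\cG\to E_X$ is an equivalence. Global sections on $X_i$ also preserve colimits, so $\Gamma(X;E)\simeq\cG_i(X_i)\simeq\colim_j\Gamma(X_j;E)$.
\end{proof}

\section{Descent on stably compact spaces} \label{sec:bisection}

\begin{theorem} \label{meta}
Let $T$ be a theory with values in a dualizable $\infty$-category $\cE$. There are equivalences
\[ T(X)\xrightarrow{\ \sim\ }T(X^{\patch})\xleftarrow{\ \sim\ }\Gamma(X^{\patch};T(\pt)), \]
natural in $X\in\SC$. The first is induced by the identity map $X^{\patch}\to X$.
\end{theorem}

We first prove a criterion for a map of theories to be an equivalence, and then construct the second map.

\subsection{Bisection}

\begin{lemma} \label{bisection}
Let $T$ be a theory with values in $\Sp$, and $f:X\to I$ a map in $\SC$. If $T(f^{-1}(t))=0$ for every $t\in I$, then $T(X)=0$.
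\end{lemma}

\begin{proof}
For a compact interval $J\subset[0,1]$ put $X_J=f^{-1}(J)$. Let $m$ be the midpoint of $[a,b]$. Since $f$ is monotone, $X_{[m,b]}$ is a patch-closed upper set of $X_{[a,b]}$, that is, a closed subset. It meets $X_{[a,m]}$ in $f^{-1}(m)$, on which $T$ vanishes. By closed descent, restriction is an equivalence
\[ T(X_{[a,b]})\xrightarrow{\ \sim\ }T(X_{[a,m]})\oplus T(X_{[m,b]}). \]
Suppose that $u\in\pi_kT(X)$ is nonzero. Using this splitting repeatedly, choose intervals $[0,1]=J_0\supset J_1\supset\cdots$, each a half of the previous one, such that $u$ has nonzero restriction to every $X_{J_n}$. The intervals meet in a single point $t$. By cofiltered descent, $u$ defines a nonzero element of
\[ \colim_n\pi_kT(X_{J_n})\cong\pi_kT(f^{-1}(t))=0, \]
a contradiction.
\end{proof}

\begin{proposition} \label{unique}
Let $\cE$ be dualizable. A natural transformation of $\cE$-valued theories which is an equivalence on $\pt$ is an equivalence.
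\end{proposition}

\begin{proof}
Its cofiber $T$ is a theory with $T(\pt)=0$, and we must show that $T=0$. Composing with a colimit-preserving functor $\cE\to\Sp$ gives a theory again, so by Lemma \ref{detect} we may assume $\cE=\Sp$.

We show by induction on $n$ that $T(X)=0$ for every patch-closed $X\subset I^n$. For $n=0$, the space $X$ is empty or a point. For $n>0$, the fibers of the last coordinate $X\to I$ are patch-closed subsets of $I^{n-1}$, so Lemma \ref{bisection} applies. By Lemma \ref{cubes} and cofiltered descent, $T$ vanishes on all of $\SC$.
\end{proof}

\subsection{The comparison map}

We pass from compact sets to open sets by the formula of \cite[Section 7.3.4]{HTT}. To obtain naturality we regard cohomology as a sheaf on a site of spaces, as is done for instance in \cite{AMN26}.

\begin{lemma} \label{comparison}
For every theory $T$ there is a map $\Gamma(Y;T(\pt))\to T(Y)$, natural in $Y\in\CH$, which is the identity for $Y=\pt$.
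\end{lemma}

\begin{proof}
Let $\LCH$ be the site of locally compact Hausdorff spaces, all continuous maps, and open covers. Let $\widetilde T$ be the right Kan extension of $T$ from $\CH^{\op}$ to $\LCH^{\op}$. It agrees with $T$ on $\CH$. Since a map from a compact space factors through its compact image,
\[ \widetilde T(U)\simeq\lim_{K\subset U\text{ compact}}T(K). \]

We claim that $\widetilde T$ is a sheaf. It suffices to check the empty cover, directed unions and binary unions. We have $\widetilde T(\emptyset)=0$. Directed unions go to limits, because a compact subset of such a union lies in one of its members. For a binary union $U\cup V$, consider the directed set of pairs of compact subsets $K\subset U$, $L\subset V$. The sets $K$, $L$, $K\cap L$ and $K\cup L$ run through all compact subsets of $U$, $V$, $U\cap V$ and $U\cup V$ respectively; the last case uses that compact Hausdorff spaces are normal. By cofinality, the square for $\widetilde T(U\cup V)$ is the limit of the squares for $T(K\cup L)$. These are pullbacks by closed descent, which proves the claim.

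An open subset of $U$ has the same covers in $\cO(U)$ as in $\LCH$, so sheafification commutes with restriction to $\cO(U)$. Hence $\Gamma(-;E)$ is the sheafification of the constant presheaf $E$ on $\LCH$. Take $E=T(\pt)$. As $\pt$ is terminal, there is a canonical map from this constant presheaf to $\widetilde T$, and it extends uniquely to $\Gamma(-;E)$.\footnote{To work with small sites, bound the cardinality of the spaces. For each bound the space of extensions is contractible, so the extensions are compatible as the bound grows.} Now restrict to $\CH$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meta}]
The second map is given by Lemma \ref{comparison}, and its source is a theory by Proposition \ref{Htheory}. The middle term is a theory, because forgetting the order preserves $\emptyset$, inverse limits and the decompositions in Definition \ref{theory}. Both maps are the identity on $\pt$, so both are equivalences by Proposition \ref{unique}.
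\end{proof}

\section{The main theorem} \label{sec:main}

For a locally compact Hausdorff space $Y$ with one-point compactification $Y\cup\{\infty\}$, compactly supported cohomology is
\[ H_{cs}(Y;E)=\mathrm{fib}\big(\Gamma(Y\cup\{\infty\};E)\to\Gamma(\{\infty\};E)\big). \]
As in \cite{Leh26}, we reduce to the compact case by adding a point.

\begin{construction} \label{plus}
For $X$ stably locally compact, let $X^+=X\sqcup\{\infty\}$, whose opens are the opens of $X$ and $X^+$ itself. Its irreducible closed sets are the sets $C\cup\{\infty\}$ with $C$ empty or irreducible closed in $X$, so $X^+$ is sober. The relation $\ll$ is unchanged on opens of $X$, and $U\ll X^+$ for every open $U$. Hence $X^+$ is stably compact. The same description of $\ll$ shows that a partial perfect map $f$ from $X$ to $Y$ extends functorially to a perfect map $f^+:X^+\to Y^+$, which sends every point outside the domain of $f$ to $\infty$.

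The compact saturated subsets of $X^+$ are those of $X$, together with $X^+$. So the compact Hausdorff space $(X^+)^{\patch}$ induces the patch topology on $X$, and is therefore the one-point compactification of $X^{\patch}$.
\end{construction}

\begin{theorem} \label{main}
Let $\cC$ and $\cE$ be dualizable stable $\infty$-categories and $F:\Catperf\to\cE$ a finitary localizing invariant. For stably locally compact $X$ there is an equivalence
\[ \Fc(\Sh(X,\cC))\simeq H_{cs}(X^{\patch};\Fc(\cC)), \]
natural in partial perfect maps.
\end{theorem}

\begin{proof}
Put $T=\Fc(\Sh(-,\cC))$ and $E=T(\pt)=\Fc(\cC)$. By Proposition \ref{Ftheory}, Theorem \ref{meta} applies to $T$. The exact sequence \eqref{exact} for $X\subset X^+$ shows that $\Sh(X,\cC)$ is dualizable. Together with Theorem \ref{meta} and Construction \ref{plus}, it gives
\begin{align*}
\Fc(\Sh(X,\cC))&\simeq\mathrm{fib}\big(T(X^+)\to T(\{\infty\})\big)\\
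&\simeq\mathrm{fib}\big(\Gamma((X^+)^{\patch};E)\to\Gamma(\{\infty\};E)\big)=H_{cs}(X^{\patch};E).
\end{align*}
Each step is natural in the pointed space $X^+$. For a partial perfect map $f$, the map $f^+$ induces on both ends the usual functoriality, namely pullback to the domain of $f$ followed by extension by zero.
\end{proof}

Write $\Cosh(X,\cC)=\mathrm{Fun}^L(\Sh(X,\Sp),\cC)\simeq\Sh(X,\Sp)^\vee\otimes\cC$.

\begin{corollary}[\cite{Leh26}, Corollary 6.3] \label{cosheaves}
For $X$ stably locally compact, $\cC$ dualizable and $F$ a finitary localizing invariant with any presentable stable target,
\[ \Fc(\Sh(X,\cC))\simeq\Fc(\Cosh(X,\cC)). \]
\end{corollary}

\begin{proof}
It suffices to treat the universal finitary localizing invariant, whose target is dualizable by \cite{Efi25}. Sending $\mathcal D$ to $\mathcal D^\vee$, and a functor to the dual of its right adjoint, is an autoequivalence of $\Prd$. Both this autoequivalence and $-\otimes\cC$ preserve exact sequences and filtered colimits \cite{Efi24}. So $\mathcal D\mapsto\Fc(\mathcal D^\vee\otimes\cC)$ is a finitary localizing invariant, with value $\Fc(\cC)$ on $\Sp$. Applying Theorem \ref{main} to this invariant and to $F$ identifies both sides with $H_{cs}(X^{\patch};\Fc(\cC))$.
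\end{proof}

\end{document}
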